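\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ddb}{\partial\bar\partial}

\title{Mixed Hodge-Riemann bilinear relations via a penalized metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xiao's mixed Hodge-Riemann bilinear relation for semipositive, $m$-positive classes on a compact K\"ahler manifold. Adding a penalty term to the Hodge-Riemann form turns it into a Hermitian metric on the bundle of forms, and for this metric the harmonic representative of a primitive class is primitive at every point. This replaces the solution and regularization of the $dd^c$-equation of Dinh-Nguy\^{e}n. No mixed Hodge-Riemann theorem, linear or global, is assumed.
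\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The classical and mixed HRR}
Let $X$ be a compact K\"ahler manifold of dimension $n$. Throughout, $p,q$ are non-negative integers with $p+q\leq n$, and we write
\begin{equation*}
k=p+q,\qquad r=n-k,\qquad c=i^{q-p}(-1)^{k(k+1)/2}=i^{p-q}(-1)^{k(k-1)/2}.
\end{equation*}
Real classes $\Omega$ and $\beta$ of bidegrees $(r,r)$ and $(1,1)$ determine a Hermitian form on $H^{p,q}(X,\C)$ and a primitive subspace:
\begin{equation}\label{eq QP}
Q(\Phi,\Psi)=c\,\Omega\cdot\Phi\cdot\overline{\Psi},\qquad
P^{p,q}=\{\Phi \mid \Omega\cdot\beta\cdot\Phi=0\}.
\end{equation}
The Hodge-Riemann bilinear relation (HRR) is the assertion that $Q$ is positive definite on $P^{p,q}$. It is classical when $\beta$ is K\"ahler and $\Omega=\beta^r$, and it is accompanied by the hard Lefschetz theorem (HL) and the Lefschetz decomposition (LD). For a product $\Omega$ of different K\"ahler classes, these statements are due to Timorin \cite{Tim98} in the linear case and to Dinh-Nguy\^{e}n \cite{DN06} in general; see also Cattani \cite{Cat08}.

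\subsection{The main result}
Xiao showed that the factors may degenerate in some directions. Our purpose is to give a simpler proof of his theorem.

\begin{thrmx}[{\cite[Theorem A]{Xia18}}]\label{thrm main}
Let $X$ be a compact K\"ahler manifold of dimension $n$ with a K\"ahler class $\omega$, and let $p+q\leq m\leq n$. Suppose that each of $\alpha_1,\dots,\alpha_{m-p-q+1}\in H^{1,1}(X,\mathbb{R})$ contains a smooth semipositive form with at least $m$ positive eigenvalues at every point. Define $Q$ and $P^{p,q}$ by \eqref{eq QP}, with
\begin{equation*}
\Omega=\omega^{n-m}\cdot\alpha_1\cdots\alpha_{m-p-q},\qquad \beta=\alpha_{m-p-q+1}.
\end{equation*}
Then the following hold.
\begin{itemize}
\item (HRR) $Q$ is positive definite on $P^{p,q}$.
\item (HL) Multiplication by $\Omega$ maps $H^{p,q}(X,\C)$ isomorphically onto $H^{n-q,n-p}(X,\C)$.
\item (LD) There is a $Q$-orthogonal decomposition
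\begin{equation*}
H^{p,q}(X,\C)=P^{p,q}\oplus\beta\cdot H^{p-1,q-1}(X,\C),
\end{equation*}
and $\dim P^{p,q}=\dim H^{p,q}(X,\C)-\dim H^{p-1,q-1}(X,\C)$. Spaces with a negative index are understood to be zero.
\end{itemize}
\end{thrmx}

For a semipositive form, the eigenvalue condition is equivalent to $m$-positivity. It holds, for instance, for the pull-back of a K\"ahler form under a holomorphic submersion onto an $m$-dimensional manifold. Theorem \ref{thrm main} has since been extended by Zhang \cite{Zha20}, by Hu-Xiao \cite{HX22}, who found the sharp rank conditions in the linear case, and by Li \cite{Li26}, who removed semipositivity.

\subsection{About the proof}
As in \cite{Xia18}, there is a local step and a global step. The new argument is in the global one, where a primitive class has to be represented by a pointwise primitive form.

For this step Xiao quotes the method of \cite{DN06,DN13}, which is also the one followed in the recent papers \cite{Li26,LSY26}. In \cite{DN06}, one proves an $L^2$-estimate and obtains a weak solution of a $dd^c$-equation from the Hahn-Banach theorem. One then builds a metric from the iterated Lefschetz decomposition and uses it to regularize the solution. Two other routes to mixed relations are known. Wang \cite{Wan17} and Lin \cite{Lin25} develop theories of harmonic forms adapted to the whole mixed Lefschetz decomposition. Cattani \cite{Cat08} and Li-Zheng \cite{LZ26} use the descent lemma for Hodge-Lefschetz modules.

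We simply take the de Rham harmonic representative for the bundle metric
\begin{equation*}
\text{(Hodge-Riemann form)}+C\cdot|\text{failure to be a primitive $(p,q)$ form}|^2,\qquad C\gg0.
\end{equation*}
The integral of the first term is constant on a cohomology class, so the harmonic form minimizes the integral of the second. An integration by parts shows that the minimum is zero. All forms that occur are smooth, and elliptic theory enters only through the textbook Hodge theorem and $\ddb$-lemma. This step uses neither a Lefschetz decomposition nor mixed K\"ahler identities. Two of its ingredients come from Dinh-Nguy\^{e}n: the positivity of the metric is a variant of \cite[Proposition 2.2]{DN06}, and the vanishing of exact primitive forms underlies \cite[Proposition 2.3]{DN06}.

The local step is Timorin's induction and deformation, as used in \cite{Xia18,HX22}, and we only streamline it. Like \cite{HX22}, we keep track of kernels, so that hyperbolic polynomials are not needed and $m=n$ is not a separate case. We also average over all hyperplanes, which removes the choice of a special orthonormal basis.

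\section{Preliminaries}

We denote by $V$ a complex vector space of dimension $n$, and by $\Lambda^{p,q}$ the space of $(p,q)$ forms on $V$ with constant coefficients. After dividing top degree forms by a positive volume form, \eqref{eq QP} defines $Q$ and $P^{p,q}$ in this setting too.

\subsection{Classical facts}
We use the following results without proof.
\begin{itemize}
\item[(F1)] \emph{The linear HRR for a single form} \cite[Corollary 1.2.36]{Huy05}. If $\omega$ is a positive definite $(1,1)$ form on $V$, and $0\neq\Phi\in\Lambda^{p,q}$ satisfies $\omega^{r+1}\wedge\Phi=0$, then $c\,\omega^r\wedge\Phi\wedge\overline{\Phi}>0$.

\item[(F2)] \emph{The Hodge theorem} \cite[Chapter IV, Theorem 5.2]{Wel08}. Let $X$ be a compact manifold with a volume form $dV$, and let $h$ be any smooth Hermitian metric on the bundle of complex $k$-forms. Then every class in $H^k(X,\C)$ has a smooth representative $\eta$ with $\int_X h(du,\eta)\,dV=0$ for all smooth $(k-1)$-forms $u$. The metric $h$ need not come from a metric on $X$, since the cited theorem holds for an elliptic complex with arbitrary metrics on its bundles.

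\item[(F3)] \emph{The $\ddb$-lemma and duality} \cite[Section 3.2]{Huy05}. On a compact K\"ahler manifold, a $d$-exact form of pure type is $\ddb$-exact. The space $H^{p,q}(X,\C)$ consists of the de Rham classes of closed $(p,q)$ forms, and it has the same dimension as $H^{n-q,n-p}(X,\C)$.
\end{itemize}

\subsection{Restriction of admissible sequences}

\begin{defn}
A sequence $(\beta_1,\dots,\beta_s)$ of semipositive $(1,1)$ forms on $V$ is \emph{admissible} if $\dim\ker\beta_j<j$ for every $j$.
\end{defn}

In particular, $\beta_1$ is positive definite. An admissible sequence remains admissible if its last term is dropped or repeated. The condition is a special case of the one in \cite{HX22}.

\begin{lem}\label{lem restriction}
If $(\beta_1,\dots,\beta_s)$ is admissible on $V$, then $(\beta_2,\dots,\beta_s,\beta_1)$ restricts to an admissible sequence on almost every hyperplane $H\subset V$.
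\end{lem}

\begin{proof}
The kernel of a semipositive Hermitian form is its set of null vectors, so $\ker({\beta_j}_{|H})=H\cap\ker\beta_j$. Almost every $H$ contains none of the non-zero spaces $\ker\beta_j$. On such an $H$, each non-zero kernel loses one dimension, and the other kernels remain zero.
\end{proof}

\subsection{From HL to LD}
The following standard lemma serves both the local and the global case.

\begin{lem}\label{lem LD}
Let $A^{\bullet,\bullet}$ be $\Lambda^{\bullet,\bullet}$ or $H^{\bullet,\bullet}(X,\C)$, and let $\Omega\in A^{r,r}$ and $\beta\in A^{1,1}$ be real. If multiplication by $\Omega\beta^2$ is injective on $A^{p-1,q-1}$, then
\begin{equation*}
A^{p,q}=P^{p,q}\oplus\beta A^{p-1,q-1},\qquad \dim P^{p,q}=\dim A^{p,q}-\dim A^{p-1,q-1},
\end{equation*}
and the sum is $Q$-orthogonal.
\end{lem}

\begin{proof}
The composition
\begin{equation*}
A^{p-1,q-1}\xrightarrow{\ \beta\ }A^{p,q}\xrightarrow{\ \Omega\beta\ }A^{n-q+1,n-p+1}
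\end{equation*}
is an injection between spaces of equal dimension, hence a bijection. So the first map is injective, and its image is a complement to the kernel of the second. For $\Phi\in P^{p,q}$ we have $Q(\Phi,\beta F)=c\,\Omega\beta\Phi\overline{F}=0$.
\end{proof}

\section{Proof of the main result}

\subsection{The local case}

\begin{thrm}\label{thrm local}
Let $(\beta_1,\dots,\beta_{r+1})$ be admissible on $V$, and put $\Omega=\beta_1\wedge\dots\wedge\beta_r$ and $\beta=\beta_{r+1}$. Then $Q$ is positive definite on $P^{p,q}\subset\Lambda^{p,q}$.
\end{thrm}

\begin{proof}
We use induction on $n$, treating all bidegrees together. The case $n=0$ is trivial.

\smallskip
\emph{Step 1: multiplication by $\Omega$ is injective on $\Lambda^{p,q}$.}
This is clear if $r=0$. Let $r\geq1$ and $\Omega\wedge\Phi=0$. For $0\neq\xi\in\Lambda^{1,0}$, put $H=\ker\xi$ and consider the top degree form
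\begin{equation*}
f(\xi)=i\xi\wedge\bar\xi\wedge\Theta,\qquad\text{where }\ \Theta=c\,\beta_2\wedge\dots\wedge\beta_r\wedge\Phi\wedge\overline{\Phi}.
\end{equation*}
Taking coordinates with $\xi=dz_n$, we see that $f(\xi)$ has the same sign as $\Theta_{|H}$. Now $\Phi_{|H}$ is primitive for the restriction of $(\beta_2,\dots,\beta_r,\beta_1)$. By Lemma \ref{lem restriction} and the induction hypothesis, for almost every $\xi$ we have $f(\xi)\geq0$, with equality only if $\Phi_{|H}=0$.

The average of $i\xi\wedge\bar\xi$ over the unit sphere of $\Lambda^{1,0}$ for the metric $\beta_1$ is $\beta_1/n$. The average of $f$ is therefore $\frac{c}{n}\,\Omega\wedge\Phi\wedge\overline{\Phi}=0$. Hence $\Phi_{|H}=0$ for almost every $H$, and by continuity for every $H$. Since $k<n$, any $k$ vectors of $V$ lie in a complex hyperplane. Thus $\Phi=0$.

\smallskip
\emph{Step 2: the sign of $Q$.}
By Step 1, $Q$ is non-degenerate on $\Lambda^{p,q}$. If $p,q\geq1$, Step 1 for the admissible sequence $(\beta_1,\dots,\beta_r,\beta,\beta,\beta)$ shows that $\Omega\wedge\beta^2$ is injective on $\Lambda^{p-1,q-1}$; otherwise this space is zero. By Lemma \ref{lem LD}, $Q$ is non-degenerate on $P^{p,q}$, and $\dim P^{p,q}$ depends only on $n,p,q$.

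Apply this to the admissible sequences with terms $(1-t)\beta_j+t\beta_1$, where $0\leq t\leq1$. Their primitive spaces are the kernels of a continuous family of maps of constant rank, so they form a vector bundle over $[0,1]$. The corresponding forms $Q_t$ are non-degenerate on the fibers, so their signature is constant. At $t=1$ the form is positive definite by (F1), and hence it is positive definite at $t=0$.
\end{proof}

\subsection{The global case}

\begin{prop}\label{prop global}
Let $X$ be a compact K\"ahler manifold of dimension $n$. Let $\Omega$ and $T$ be smooth closed real forms of bidegrees $(r,r)$ and $(r+1,r+1)$. Assume that at every point of $X$,
\begin{equation}\label{eq pointwise}
c\,\Omega\wedge\varphi\wedge\overline{\varphi}>0\quad\text{for all non-zero $\varphi\in\Lambda^{p,q}$ with $T\wedge\varphi=0$.}
\end{equation}
Let $\Phi$ be a smooth closed $(p,q)$ form such that $T\wedge\Phi$ is exact. Then $\Phi$ is cohomologous to a smooth closed $(p,q)$ form $\eta$ with $T\wedge\eta=0$.
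\end{prop}

\begin{proof}
If $p=0$ or $q=0$, then $T\wedge\Phi=0$ for bidegree reasons. So let $p,q\geq1$. Fix a Hermitian metric on $X$, with volume form $dV$. Let $\bar*$ be its conjugate-linear Hodge star: it satisfies $\varphi\wedge\bar*\psi=\langle\varphi,\psi\rangle\,dV$ and sends type $(a,b)$ to type $(n-a,n-b)$.

\smallskip
\emph{Step 1: the metric.}
Write a complex $k$-form as $\varphi=\varphi'+\varphi''$, where $\varphi'$ is its $(p,q)$ component. On the bundle of all complex $k$-forms, define Hermitian forms $B$ and $N$ by
\begin{equation*}
B(\varphi,\psi)\,dV=c\,\Omega\wedge\varphi\wedge\overline{\psi},\qquad
N(\varphi,\psi)=\langle T\wedge\varphi',T\wedge\psi'\rangle+\langle\varphi'',\psi''\rangle.
\end{equation*}
We have $N(\varphi,\varphi)\geq0$, with equality exactly when $\varphi$ has type $(p,q)$ and $T\wedge\varphi=0$. By \eqref{eq pointwise}, $N(\varphi,\varphi)$ is strictly positive on the compact subset of the unit sphere bundle where $B(\varphi,\varphi)\leq0$. Hence
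\begin{equation*}
h=B+CN
\end{equation*}
is positive definite for a large constant $C>0$. (This is the usual proof of Finsler's lemma \cite{Fin37}.) Let $\eta$ be the representative of the class of $\Phi$ which (F2) gives for $h$. It suffices to show that $N(\eta,\eta)=0$.

\smallskip
\emph{Step 2: the harmonic equation.}
Put
\begin{equation*}
g=\bar*(T\wedge\eta'),\qquad G=T\wedge g+\bar*\eta''.
\end{equation*}
Then $g$ has type $(q-1,p-1)$, and $T\wedge g$ is the $(n-p,n-q)$ component of $G$. Comparing types, we get for every $k$-form $\varphi$
\begin{equation}\label{eq G}
\varphi\wedge G=T\wedge\varphi'\wedge g+\varphi''\wedge\bar*\eta''=N(\varphi,\eta)\,dV.
\end{equation}
Since $\Omega$ and $\eta$ are closed, Stokes' formula gives $\int_X B(du,\eta)\,dV=0$ for every $(k-1)$-form $u$. Therefore
\begin{equation*}
0=\int_X h(du,\eta)\,dV=C\int_X du\wedge G
\end{equation*}
for every $u$, that is, $dG=0$.

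\smallskip
\emph{Step 3: the penalty vanishes.}
As $G$ is closed, $\ddb G=\partial\,dG=0$. The $(n-p+1,n-q+1)$ component of this equation is $T\wedge\ddb g=0$, because $\partial T=\bar\partial T=0$. Since $T$ is real, $\theta=\overline{\ddb g}$ is an exact $(p,q)$ form with $T\wedge\theta=0$. By Stokes' formula $\int_X c\,\Omega\wedge\theta\wedge\overline{\theta}=0$, so \eqref{eq pointwise} forces $\theta=0$. Thus $\ddb g=0$.

By (F3), $T\wedge\Phi=\ddb v$ for a smooth form $v$. Since $G$ is closed and $\eta-\Phi$ is exact, \eqref{eq G} yields
\begin{align*}
\int_X N(\eta,\eta)\,dV=\int_X\eta\wedge G&=\int_X\Phi\wedge G=\int_X T\wedge\Phi\wedge g\\
&=\int_X\ddb v\wedge g=\int_X v\wedge\ddb g=0.
\end{align*}
Hence $N(\eta,\eta)=0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm main}]
Choose a K\"ahler form $\widehat{\omega}\in\omega$ and representatives $\widehat{\alpha}_j\in\alpha_j$ as in the statement. Since $\dim\ker\widehat{\alpha}_j\leq n-m$, the sequence
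\begin{equation*}
(\underbrace{\widehat{\omega},\dots,\widehat{\omega}}_{n-m},\widehat{\alpha}_1,\dots,\widehat{\alpha}_{m-p-q+1})
\end{equation*}
of length $r+1$ is admissible at every point. We prove the three assertions for any sequence $(\beta_1,\dots,\beta_{r+1})$ of smooth closed forms which is admissible at every point. Put $\Omega=\beta_1\wedge\dots\wedge\beta_r$ and $\beta=\beta_{r+1}$, and use the same letters for their classes.

By Theorem \ref{thrm local}, condition \eqref{eq pointwise} holds with $T=\Omega\wedge\beta$. By Proposition \ref{prop global}, a non-zero class $\Phi\in P^{p,q}$ is represented by a $(p,q)$ form $\eta\not\equiv0$ with $T\wedge\eta=0$. Then \eqref{eq pointwise} gives
\begin{equation*}
Q(\Phi,\Phi)=\int_X c\,\Omega\wedge\eta\wedge\overline{\eta}>0,
\end{equation*}
which is HRR.

If $\Phi\in H^{p,q}(X,\C)$ and $\Omega\cdot\Phi=0$, then $\Phi\in P^{p,q}$ and $Q(\Phi,\Phi)=0$, so $\Phi=0$. Together with the equality of dimensions in (F3), this proves HL.

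Finally, if $p,q\geq1$, HL for $(\beta_1,\dots,\beta_r,\beta,\beta,\beta)$ shows that $\Omega\cdot\beta^2$ is injective on $H^{p-1,q-1}(X,\C)$; otherwise this space is zero. Lemma \ref{lem LD} now gives LD.
\end{proof}

\section{Further remarks}

\subsection{Other Hodge-Riemann pairs}
Proposition \ref{prop global} assumes positivity in the single bidegree $(p,q)$. The form $T$ need not be a multiple of $\Omega$, and the pointwise primitive spaces need not have constant dimension. The proposition therefore turns any pointwise HRR for closed forms into the HRR in cohomology. In particular, it can replace the $dd^c$-method in passing from the linear relations of \cite{HX22,Li26} to their global versions.

\subsection{Non-K\"ahler manifolds}
In Proposition \ref{prop global}, the K\"ahler assumption was used only to write $T\wedge\Phi=\ddb v$. The proposition thus holds on every compact complex manifold, provided that $T\wedge\Phi$ is assumed to be $\ddb$-exact. For such $\Phi$ we get $\int_X c\,\Omega\wedge\Phi\wedge\overline{\Phi}\geq0$, with equality if and only if $\Phi$ is $d$-exact.

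\end{document}
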